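\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\bH}{\mathbf{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Serrin's problem for complex Hessian equations]{Failure of Serrin's theorem for the complex Monge-Amp\`ere and complex Hessian equations}
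\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in high dimensions Serrin's symmetry theorem fails for every nonlinear complex Hessian equation, including the complex Monge-Amp\`ere equation. For all large $N$ and all $2\le k\le N$, we construct bounded strictly pseudoconvex domains in $\C^N$, with analytic boundary and not contractible, on which the solution of $\sigma_k(u_{i\bar j})=1$ with zero boundary values has constant normal derivative.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Omega\subset\C^N$ be a bounded domain with smooth boundary, and let $1\le k\le N$. This paper concerns the overdetermined problem
\begin{equation}\label{serrin}
\sigma_k(u_{i\bar j})=1\quad\mbox{in }\Omega,\qquad
u=0\ \mbox{ and }\ |\nabla u|=\mathrm{const}\quad\mbox{on }\partial\Omega.
\end{equation}
Here $\sigma_k(u_{i\bar j})$ is the $k$-th elementary symmetric function of the eigenvalues of the complex Hessian of $u$. The case $k=N$ is the \emph{complex Monge-Amp\`ere equation} $\det(u_{i\bar j})=1$. Every ball carries a solution of \eqref{serrin}, and the question is whether any other bounded domain does.

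For $k=1$ the operator is a multiple of the Laplacian and the answer is no. Serrin \cite{Serrin} proved this by moving planes, and Weinberger \cite{Weinberger} gave a second proof by integral identities. Both methods extend to fully nonlinear equations. Brandolini, Nitsch, Salani and Trombetti \cite{BNST} used integral identities to obtain the same conclusion for all \emph{real} Hessian equations $\sigma_k(\nabla^2u)=1$. Silvestre and Sirakov \cite{SS} used moving planes to treat uniformly elliptic $C^1$ operators which are invariant under the orthogonal group. There are anisotropic versions as well, in which balls are replaced by Wulff shapes, see Cianchi-Salani \cite{CS} and Liang-Liu \cite{LL}.

Neither method applies to \eqref{serrin} when $k\ge2$. The reflection in a real hyperplane is neither holomorphic nor antiholomorphic, and it does not preserve the equation. The integral identities for complex Hessians \cite{Li,MM} have boundary terms involving the Levi curvatures of $\partial\Omega$, to which the classical Minkowski formulas do not apply. Symmetry theorems for the complex Monge-Amp\`ere equation have nevertheless been found by other means. Berman and Berndtsson \cite{BB} developed symmetrization for $S^1$-invariant plurisubharmonic functions. Recently Chen-Ma \cite{CM} and Deng-Wang-Zhou \cite{DWZ} proved radial symmetry for the K\"ahler-Einstein Dirichlet problem on the ball. One might therefore expect Serrin's theorem to hold for \eqref{serrin}. To our knowledge, this had not been decided for any $k\ge 2$.

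Our main result is that it does not hold.

\begin{theorem}\label{main}
There exists $N_0$ with the following property. For every $N\ge N_0$ and every $2\le k\le N$ there are infinitely many pairwise non-similar bounded domains $\Omega\subset\C^N$ on which \eqref{serrin} has a solution $u\in C^\infty(\overline\Omega)$ with $(u_{i\bar j})>0$ on $\overline\Omega$. These domains are strictly pseudoconvex, have real analytic boundary, and are diffeomorphic to $S^3\times T^3\times\R^{2N-6}$.
\end{theorem}

\begin{remark}
The proof gives no explicit value of $N_0$. It does not decide the question in low dimensions, and in particular in $\C^2$.
\end{remark}

Several related constructions should be mentioned. Sicbaldi \cite{Sicbaldi} found unbounded solutions of an overdetermined problem by bifurcation from a cylinder. Fall, Minlend and Weth \cite{FMW} did so for Serrin's original problem, and del Pino, Pacard and Wei \cite{PPW} built solutions from constant mean curvature surfaces. Thin tubes about submanifolds were studied for the mean curvature equation by Mahmoudi, Mazzeo and Pacard \cite{MMP}. The use of balancing conditions to assemble periodic pieces into compact solutions goes back to Kapouleas \cite{Kapouleas}, and del Pino, Musso and Z\'u\~niga \cite{PMZ} bent a periodic surface into a large ring in the liquid drop model. In a different geometry, Mao and Zhang \cite{MZ} showed that certain overdetermined problems on groups of Heisenberg type do not characterize gauge balls.

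We now outline the proof. The round tube about a totally real plane solves \eqref{serrin} up to normalization, and periodic solutions with small amplitude $a$ bifurcate from it. We bend such a solution along a large orbit $\e^{-1}\Sigma$ of $\mathrm{SU}(2)\times T^3$. Translations give the linearized operator a kernel, so we first solve the equation up to a finite dimensional multiplier $f$. This step follows a standard scheme, used for the Allen-Cahn equation in \cite{PKW,CG}, where the multipliers then vanish by invariance of the energy. Here they do not vanish automatically. We find
\[f\approx a^4\chi\,\mathbf n-\e\,\bH,\]
where $\bH$ is a weighted mean curvature vector of $\Sigma$, and $\mathbf n$ is a unit normal. The first term is a force which the periodic pattern exerts on itself. It can be nonzero because our pattern has no center of symmetry and because the K\"ahler form does not vanish on $\Sigma$. We prove that $\chi\neq0$ by letting $N\to\infty$. The problem then reduces to an explicit equation on the boundary, as in the large dimension expansions used in general relativity \cite{ESSTT}. Finally we choose $\Sigma$ with $\bH$ parallel to $\mathbf n$, and take $\e$ of order $a^4$.

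In Section \ref{pre} we fix notation and construct the orbits. In Section \ref{reduction} we solve the equation up to multipliers. In Section \ref{force} we compute the leading term of $f$ for a straight tube. Theorem \ref{main} is proved in Section \ref{proof}, and Section \ref{remarks} contains some final comments.

\section{Preliminaries}\label{pre}

\subsection{The operator and the round tubes}\label{operator}

We write $\langle\cdot,\cdot\rangle$ for the real inner product of $\C^N$ and $J$ for multiplication by $i$. If $H$ is a real symmetric endomorphism of $\C^N$, then $H^c=\frac12(H+J^THJ)$ is Hermitian, and $(\nabla^2u)^c$ has the same eigenvalues as $2(u_{i\bar j})$. On the set $\{H^c>0\}$ let
\[F(H)=\frac Nk\log\frac{\sigma_k(H^c)}{\binom Nk}.\]
This operator is analytic and elliptic, and it is invariant under unitary and antiunitary maps. Since $u$ may be multiplied by a positive constant, it suffices to solve $F(\nabla^2u)=\mathrm{const}$ in $\Omega$, with $u=0$ and $|\nabla u|=1$ on $\partial\Omega$.

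Put
\[\delta=N^{-1/2},\qquad \tau=\frac kN,\qquad \tau'=\frac{k-1}{N-1}=\frac{\tau-\delta^2}{1-\delta^2}.\]
If Theorem \ref{main} were false, it would fail along a sequence of pairs $(N,k)$ with $N\to\infty$, $k\ge2$ and $\tau$ convergent. We fix any sequence with these three properties, and prove the theorem for all but finitely many of its terms. Limits as $N\to\infty$ are taken along this sequence. In formulas for limit objects, $\tau\in[0,1]$ denotes the limiting value and
\[c=2-\tau.\]

Suppose that $H^c=\varrho(1+Z)$, where $\varrho>0$ and $Z$ has rank at most $15$. The identity $\sigma_k(1+Z)=\sum_j\binom{N-j}{k-j}\sigma_j(Z)$ gives
\begin{equation}\label{expandF}
F(H)=\delta^{-2}\log\varrho+\frac1\tau\log\Big(1+\tau\sigma_1(Z)+\tau\tau'\sum_{j=2}^{15}\sigma_j(Z)\prod_{l=2}^{j-1}\frac{\tau-l\delta^2}{1-l\delta^2}\Big).
\end{equation}
For $Z>-1$, the last term is a smooth function of $(\delta^2,\tau,Z)$ near $\delta=0$, for all $\tau\in[0,1]$. At $\delta=0$ it equals $\tau^{-1}\log\det_\C(1+\tau Z)$. Expressions of this kind are extended to $\tau=0$ by continuity.

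Let $P$ be a real $6$-plane with an orthonormal basis $e_1,\dots,e_6$, and suppose that the antisymmetric matrix $\omega_{jl}=\langle e_j,Je_l\rangle$ is small. The components of $Je_1,\dots,Je_6$ in $P^\perp$ have Gram matrix $1+\omega^2$. Hence there are orthonormal vectors $n_1,\dots,n_6\in P^\perp$ such that, in the basis $(e_j,n_j)$ of $P+JP$,
\begin{equation}\label{Jmatrix}
J=\begin{pmatrix}\omega&-\sqrt{1+\omega^2}\\ \sqrt{1+\omega^2}&-\omega\end{pmatrix}.
\end{equation}
Let $\Pi$ be the orthogonal projection onto $P^\perp$, let $Y$ denote the variable in $P^\perp$, and set
\[s=\tfrac12(|Y|^2-1).\]
Then $\nabla^2s=\Pi$, $\Pi^c>0$, and $|\nabla s|=1$ on $\{s=0\}$. Thus the round tube $\{s<0\}$ is an unbounded solution of our problem.

Define a symmetric matrix $(b_{jl})$ by $dF_\Pi(H)=\sum b_{jl}\langle He_j,e_l\rangle$ for all symmetric $H$ which vanish on $P^\perp$. By \eqref{Jmatrix}, $F(\Pi)$ and $b_{jl}$ are smooth functions of $\omega$. They are even, since complex conjugation changes the sign of $\omega$. If $\omega=0$, then $\Pi^c$ equals $\frac12$ on $P+JP$ and $1$ on its complement, so that
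\begin{equation}\label{b0b1}
dF_\Pi(H)=b_0\tr_{P+JP}H+b_1\tr_{(P+JP)^\perp}H,\qquad b_0\to\frac1c,\quad b_1\to\frac12 .
\end{equation}
The limits follow from \eqref{expandF}. In particular $b_{jl}=b_0\delta_{jl}+O(|\omega|^2)$.

\subsection{A family of orbits}\label{orbits}

Write $\C^N=(\C^2)^7\oplus\C^n$, where $n=N-14$. We denote the components of a point by $z_j\in\C^2$ for $j\in\Z/6$, by $z_\bullet\in\C^2$, and by $w\in\C^n$. Let $q$ be a real parameter close to $1$, and set
\[\xi_j=\Big(\cos\frac{j\pi}3,\ \sin\frac{j\pi}3,\ 1\Big),\qquad \xi_\bullet=(0,0,q).\]
An element $(\mathsf h,\theta)$ of $G=\mathrm{SU}(2)\times\R^3$ acts by
\[z_j\mapsto e^{i\xi_j\cdot\theta}\,\mathsf hz_j,\qquad z_\bullet\mapsto e^{i\xi_\bullet\cdot\theta}\,\mathsf hz_\bullet,\qquad w\mapsto w.\]
The Lie algebra $\mathfrak g$ is spanned by $ip_1,ip_2,ip_3,it_1,it_2,it_3$. Here $p_l$ acts on each copy of $\C^2$ as the Pauli matrix
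\[p_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad p_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad p_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\]
and $t_l$ acts as the $l$-th entry of $\xi_j$ or $\xi_\bullet$.

Let $\Gamma$ be the dihedral group generated by the unitary map $\rho$ and the antiunitary map $\iota$ given by
\begin{align*}
(\rho z)_j&=\diag(1,e^{i\pi/3})z_{j-1},&(\rho z)_\bullet&=\diag(1,e^{i\pi/3})z_\bullet,&\rho w&=-w,\\
(\iota z)_j&=\bar z_{-j},&(\iota z)_\bullet&=\bar z_\bullet,&\iota w&=\bar w.
\end{align*}
It normalizes the action of $G$. Conjugation by $\rho$ rotates the planes spanned by $ip_1,ip_2$ and by $it_1,it_2$ through $\pi/3$, and fixes $ip_3$ and $it_3$. Conjugation by $\iota$ changes the sign of $ip_3$ and sends $\theta$ to $(-\theta_1,\theta_2,-\theta_3)$. Thus $\Gamma$ fixes no nonzero element of $\mathfrak g$.

The fixed space $\fF\subset\C^N$ of $\Gamma$ has real dimension $3$. Its elements are determined by $z_0\in\R^2$ and $z_\bullet\in\R\times\{0\}$. For small $\gamma,\eta\in\R$, put $m=\eta^2$ and let $X\in\fF$ be the unit vector with
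\[X_j=\sqrt{\frac{1-m}{12}}\,\Big(\sqrt{1+\gamma},\ e^{ij\pi/3}\sqrt{1-\gamma}\Big),\qquad X_\bullet=(\eta,0).\]
We write $X^\circ$ for the vector with $\gamma=\eta=0$. Let $\Sigma=G\cdot X$, and let $P=\mathfrak gX$ be its tangent space at $X$. Set
\[\alpha=\tfrac12(1-m)\sqrt{1-\gamma^2},\qquad \beta=(1-m)\gamma+mq,\qquad \mu=(1-m)\gamma+m.\]
Since $\langle X_j,p_lX_j\rangle_{l=1,2,3}=\frac{1-m}6\big(\sqrt{1-\gamma^2}\cos\frac{j\pi}3,\sqrt{1-\gamma^2}\sin\frac{j\pi}3,\gamma\big)$, we find, for $l=1,2$,
\[|t_lX|^2=\tfrac{1-m}2,\quad\langle t_lX,p_lX\rangle=\alpha,\quad |t_3X|^2=1-m+mq^2,\quad\langle t_3X,p_3X\rangle=\beta.\]
The vectors $p_1X,p_2X,p_3X$ have unit length, and all other inner products among these six vectors vanish. Define
\begin{gather*}
h_1=t_1-\alpha p_1,\qquad h_2=t_2-\alpha p_2,\qquad h_3=t_3-\beta p_3,\\
d_1=d_2=\sqrt{\tfrac{1-m}2-\alpha^2},\qquad d_3=\sqrt{1-m+mq^2-\beta^2}.
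\end{gather*}
With $E_l=ih_l/d_l$ and $E_{3+l}=ip_l$ for $l=1,2,3$, the vectors $e_j=E_jX$ form an orthonormal basis of $P$. As $\Gamma$ fixes no nonzero vector of $P$, we have $\fF\subset P^\perp$. Note that
\begin{equation}\label{Je3}
Je_3=-h_3X/d_3\in\fF.
\end{equation}

For Hermitian operators $L,L'$ we have $\langle iLX,J\,iL'X\rangle=\frac12\langle X,i[L,L']X\rangle$. Moreover $\langle X,p_lX\rangle=0$ for $l=1,2$, and $\langle X,p_3X\rangle=\mu$. It follows that
\begin{equation}\label{omega}
\omega=\mu B,\qquad B_{12}=-\alpha^2/d_1^2,\qquad B_{j3}=B_{j6}=0\ \mbox{ for all }j,
\end{equation}
where the antisymmetric matrix $B$ is smooth in $(m,\gamma)$. At $X^\circ$ we have $d_1=d_2=\frac12$, $d_3=1$ and $B_{12}=-1$.

\subsection{Balanced orbits}

Let $A$ be the second fundamental form of $\Sigma$ at $X$, so that $A(e_j,e_l)=\Pi(E_jE_lX)$. The vector $\sum b_{jl}E_jE_lX$ is fixed by $\Gamma$, and so it is normal to $\Sigma$. Therefore
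\[\bH:=\sum_{j,l}b_{jl}A(e_j,e_l)=\sum_{j,l}b_{jl}E_jE_lX\in\fF.\]

\begin{lemma}\label{balanced}
Fix $N$ and $k$. For every $q<1$ sufficiently close to $1$, the map
\[(\gamma,\eta,\lambda)\longmapsto\bH+b_0\lambda\,h_3X\in\fF\]
has a nondegenerate zero at which $\mu\ne0$. This zero tends to $(0,0,6)$ as $q\to1$.
\end{lemma}

\begin{proof}
By \eqref{omega} we have $b_{jl}=b_0\delta_{jl}+O(\mu^2)$, so the map equals $-b_0QX$, where
\[Q=3+\frac{h_1^2+h_2^2}{d_1^2}+\frac{h_3^2}{d_3^2}-\lambda h_3+O(\mu^2).\]
The operator $Q$ preserves each copy of $\C^2$, and it is smooth in $(m,\gamma,\lambda,q)$. We compute modulo terms of second order in $(m,\gamma,\lambda-6,q-1)$. To this accuracy $d_1^2=\frac14$, $d_3^2=1$, $\alpha=\frac12(1-m)$ and $\beta=\mu=\gamma+m$.

On the component $z_0$ we have $h_1^2+h_2^2=1+2\alpha^2-2\alpha p_1$ and $h_3=1-\beta p_3$, hence
\[Q=6-\lambda+4(1-m)(1-p_1)+4\beta p_3.\]
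Applying this to $(\sqrt{1+\gamma},\sqrt{1-\gamma})$ gives $(6-\lambda)(1,1)+(8\gamma+4m)(1,-1)$. On the first entry of $z_\bullet$ we have $h_1^2+h_2^2=2\alpha^2$ and $h_3=q-\beta$, hence $Q=6-\lambda+4\gamma-4(q-1)$.

After removing the factors $\sqrt{(1-m)/12}$ and $\eta$, the equation $QX=0$ therefore becomes a system of three real equations. Taking real parts, we extend it smoothly to $m<0$. Its linear part is
\[6-\lambda=0,\qquad 8\gamma+4m=0,\qquad 6-\lambda+4\gamma-4(q-1)=0.\]
The Jacobian in $(m,\gamma,\lambda)$ is invertible. The implicit function theorem gives a nondegenerate solution with
\[m=2(1-q)+O((1-q)^2),\qquad\mu=1-q+O((1-q)^2).\]
For $q<1$ close to $1$ both numbers are positive. Since $\eta=\sqrt m\neq0$, the zero remains nondegenerate for the original map.
\end{proof}

\section{A finite dimensional reduction}\label{reduction}

\subsection{The projected problem}\label{projected}

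We write vectors of $\R^3$ as $\xi=(\xi',\xi'')\in\R^2\times\R$. Since $\xi_2+\xi_4-\xi_3=(0,0,1)$, the lattice generated by $\xi_0,\dots,\xi_5$ is the product of the unit hexagonal lattice with $\Z$. It is the set of frequencies of the torus
\[\T=\R^3/\Lambda,\qquad\Lambda=\{\theta:\ \xi_j\cdot\theta\in2\pi\Z\ \mbox{ for all }j\in\Z/6\}.\]
Our periodic pattern is
\begin{equation}\label{pattern}
U(\phi)=\frac12\sum_{j=0}^5\cos\Big(\xi_j\cdot\phi+\frac{2\pi j}3\Big)=\sum_{j=0}^2\cos(\xi_j'\cdot\phi')\cos\Big(\phi_3+\frac{2\pi j}3\Big).
\end{equation}
Using the linear action of $\Gamma$ on $\R^3$ described in Section \ref{orbits}, we let $\Gamma$ act on $\T\times P^\perp$ by
\[\rho(\phi,Y)=\big(\rho\phi-(0,0,\tfrac{2\pi}3),\,\rho Y\big),\qquad\iota(\phi,Y)=(\iota\phi,\iota Y).\]
The Fourier coefficients of a real $\Gamma$-invariant function $v$ on $\T$ satisfy $\hat v(\xi_j)=e^{2\pi ij/3}\hat v(\xi_0)$ and $\hat v(\xi_0)\in\R$. So the invariant functions with frequencies $\pm\xi_j$ are exactly the multiples of $U$. From now on, \emph{invariant} means invariant under $\Gamma$ and under the group $\mathrm U(n)$ acting on $w$.

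Let $\e\neq0$ be small, of either sign, and let $\nu>0$. Near $\e^{-1}\Sigma$ we look for solutions of the form
\begin{equation}\label{global}
u\big((\mathsf h,\theta)\cdot(\e^{-1}X+Y)\big)=\mathsf u(M\theta,Y),\qquad M=\frac{\nu}{\delta\e},
\end{equation}
where $\mathsf u$ is defined on a subset of $\T\times P^\perp$. For the moment this is only a local prescription. To compute derivatives, use the chart
\[\Psi(\bar x,Y)=\exp\Big(\e\sum_{j=1}^6\bar x_jE_j\Big)(\e^{-1}X+Y)-\e^{-1}X.\]
Up to a holomorphic isometry, near a point where $M\theta=\phi$ we have
\begin{equation}\label{local}
u(\Psi(\bar x,Y))=\mathsf u\Big(\phi+\frac\nu\delta\Big(\frac{\bar x_1}{d_1},\frac{\bar x_2}{d_2},\frac{\bar x_3}{d_3}\Big),\,Y\Big).
\end{equation}
The chart extends smoothly to $\e=0$, where $\Psi=\sum\bar x_je_j+Y$. Evaluating at $\bar x=0$, we obtain expressions for $F(\nabla^2u)$ and $|\nabla u|^2$ in terms of the derivatives of $\mathsf u$ at $(\phi,Y)$. They have no explicit dependence on $\phi$, and they are smooth in $(\nu,X,q,\e)$, including at $\e=0$. They are invariant whenever $\mathsf u$ is, because $\Gamma$ and $\mathrm U(n)$ fix $X$ and normalize the action of $G$.

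Let $\B$ be the closed unit ball of $P^\perp$. A small function $v\in C^{2,1/2}(\T\times\B)$ determines both a domain and a function on it, through
\begin{equation}\label{ansatz}
\mathsf u\big(\phi,(1-\delta^2v)Y\big)=s(Y)+\delta^2(1-|Y|^2)\,v,\qquad v=v(\phi,Y).
\end{equation}
This function vanishes on the boundary of its domain. Equivalently,
\begin{equation}\label{vtilde}
\mathsf u=s+\delta^2\tilde v,\qquad\mbox{where}\quad\tilde v\big(\phi,(1-\delta^2v)Y\big)=v-\tfrac12\delta^2|Y|^2v^2.
\end{equation}
Evaluating at the point $(\phi,(1-\delta^2v)Y)$, we set
\[\cF(v)=F(\nabla^2u)-F(\Pi)\in C^{0,1/2}(\T\times\B),\qquad\cG(v)=\frac{|\nabla u|^2-1}{2\delta^2}\in C^{1,1/2}(\T\times\partial\B).\]
We identify $P^\perp$ with its value at $(X,q)=(X^\circ,1)$ by the polar part of the orthogonal projection. This is an equivariant isometry, equal to the identity on $\fF$. By the chain rule, $\cF$ and $\cG$ are then smooth functions of $v$ and of the parameters. They vanish when $v=0$ and $\e=0$.

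Given a small amplitude $a\in\R$, the \emph{projected problem} is to find an invariant function $v$ and multipliers $f\in\fF$, $g\in\R$ such that
\begin{equation}\label{proj}
\cF(v)=\langle f,Y\rangle,\qquad\cG(v)=gU,\qquad\nabla_Y\hat v(0,0)=0,\qquad\hat v(\pm\xi_j,0)=a\hat U(\pm\xi_j).
\end{equation}
Here $\hat v(\xi,Y)$ is the Fourier coefficient in $\phi$. By invariance, the third condition is an equation in $\fF$ and the fourth is a single real equation.

Consider the linearization at $v=0$ for $(X,q,\e)=(X^\circ,1,0)$. Write $Y=(y,w)\in\R^{22}\times\C^n$, with $y_1,\dots,y_6$ the coordinates along $n_1,\dots,n_6$. Let $r=|w|$ and $D=Y\cdot\nabla_Y=y\cdot\nabla_y+r\partial_r$. By \eqref{b0b1} and \eqref{vtilde}, the linearization of $(\cF,\cG)$ acts on the coefficient of frequency $\xi$ as
\begin{equation}\label{linear}
(\Delta_N-\kappa_\xi,\ D-1),\qquad\kappa_\xi=b_0\nu^2\big(4|\xi'|^2+|\xi''|^2\big),
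\end{equation}
where
\[\Delta_N=\delta^2\Big(b_0\sum_{j\le6}\partial_{y_j}^2+b_1\sum_{j>6}\partial_{y_j}^2+b_1\partial_r^2+b_1\frac{2n-1}r\partial_r\Big).\]
The coefficients of $\Delta_N$ converge to those of $\Delta_\infty=r^{-1}\partial_r$.

\subsection{Linear problems in large dimension}

The limit operator has first order, so we control the limit in a space of analytic functions. We regard $\mathrm U(n)$-invariant functions on $\B$ as functions of $(y,r)$, even in $r$, on the closed unit ball of $\R^{23}$. Let $\cO$ be the algebra of such functions which extend holomorphically to a neighborhood of this ball in $\C^{23}$. Convergence in $\cO$ means uniform convergence on some fixed complex neighborhood. It is preserved by products, by derivatives and by $r^{-1}\partial_r$.

Let $\kappa_N\to\kappa$. We consider three problems, in which the first equation holds in $\B$ and the second on $\partial\B$:
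\begin{align*}
&\mathrm{(A)}&(\Delta_N-\kappa_N)v&=\varphi_1,&(D-1)v&=\varphi_2,\\
&\mathrm{(B)}&(\Delta_N-\kappa_N)v&=\varphi_1,&(D-1)v&=\varphi_2+g,&v(0)&=v^0,\\
&\mathrm{(C)}&\Delta_Nv&=\varphi_1+f\cdot y,&(D-1)v&=\varphi_2,&\nabla_yv(0)&=v^0.
\end{align*}
In (A) we assume $\kappa>0$ and $\kappa\ne1$. In (B) we assume $\kappa>0$, and the constant $g$ is an unknown. In (C) we have $\kappa_N=0$, and $f\in\C^{22}$ is an unknown.

\begin{lemma}\label{linlemma}
For large $N$, each of these problems has a unique $\mathrm U(n)$-invariant solution in $C^{2,1/2}(\B)$ for all $\mathrm U(n)$-invariant data with $\varphi_1\in C^{0,1/2}$ and $\varphi_2\in C^{1,1/2}$. If $\varphi_1,\varphi_2$ converge in $\cO$ and $v^0$ converges as $N\to\infty$, then the solutions converge in $\cO$, together with their multipliers. The limit is the only solution in $\cO$ of the same problem with $\Delta_\infty$ and $\kappa$.
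\end{lemma}

\begin{proof}
\emph{Step 1: uniqueness in the limit.} Take zero data. In (A) and (B) the first equation gives $v=e^{\kappa s}V(y)$ with $V$ analytic, and the second gives $(y\cdot\nabla+\kappa-1)V=g$, where $g=0$ in (A). In (A), $V$ is homogeneous of degree $1-\kappa$, which is not a nonnegative integer, so $V=0$. In (B), $V(0)=0$ forces $g=0$. Then $V$ is homogeneous of degree less than $1$ and vanishes at $0$, so $V=0$. In (C) we have $v=V(y)+s\,f\cdot y$ and $(y\cdot\nabla-1)V=-f\cdot y$. The linear terms give $f=0$, so $V$ is linear, and $\nabla_yv(0)=0$ gives $V=0$.

\emph{Step 2: a Banach space.} Let $\mathcal P_j$ be the space of polynomials in $(y,r)$ of degree at most $j$ which are even in $r$, and let $\|\cdot\|_\infty$ be the supremum norm on the real ball. For $R>1$, let $\cX_R$ be the Banach space of functions with finite norm
\[\|v\|_R=\inf\Big\{\sum_jR^j\|v_j\|_\infty:\ v=\sum_jv_j,\ v_j\in\mathcal P_j\Big\}.\]
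Polynomials are dense in $\cX_R$, and the inclusion $\cX_{R'}\subset\cX_R$ is compact for $R'>R$. For $\zeta\in\C^{23}$ let
\[\Upsilon(\zeta)=|\zeta|^2+|\zeta\cdot\zeta-1|-1,\qquad\mathcal U_R=\big\{\Upsilon<\tfrac12(R^2+R^{-2})-1\big\}.\]
We use the Bernstein-Walsh-Siciak theorem \cite{Siciak}, with Lundin's formula for the extremal function of the real ball \cite[Section 5.4]{Klimek}. It states that $|v_j|\le R^j\|v_j\|_\infty$ on $\mathcal U_R$ for $v_j\in\mathcal P_j$, and that a function holomorphic on $\mathcal U_{R'}$ is approximated on the ball by polynomials of degree $j$ with error $O(R^{-j})$, for every $R<R'$. Consequently, convergence in $\cO$ is the same as convergence in some $\cX_R$.

The inverse of $D+1$ is $Tv(Y)=\int_0^1v(tY)\,dt$. We claim that $T$ is compact on $\cX_R$. Each dilation with $0\le t\le1$ has norm at most $1$, so it suffices to treat $\int_0^{t_0}v(tY)\,dt$ with $t_0<1$. Since $\Upsilon(t\zeta)\le t^2\Upsilon(\zeta)$, this operator maps $\cX_R$ boundedly into the bounded holomorphic functions on $\mathcal U_{R''}$, for some $R''>R$. It therefore maps $\cX_R$ boundedly into $\cX_{R'}$ for $R<R'<R''$, and the claim follows.

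\emph{Step 3: the Dirichlet problem.} For $N\le\infty$, define $G_N\varphi$ and $H_N\varphi$ by
\[\Delta_NG_N\varphi=\varphi,\quad G_N\varphi|_{\partial\B}=0,\qquad\qquad\Delta_NH_N\varphi=0,\quad H_N\varphi|_{\partial\B}=\varphi|_{\partial\B}.\]
Solutions are unique, by the maximum principle if $N<\infty$ and by integration in $r$ if $N=\infty$. We use a classical argument (see \cite{KS}): the map $v\mapsto\Delta_N(sv)$ of $\mathcal P_j$ into itself is injective, hence bijective. So $G_N\mathcal P_j\subset\mathcal P_{j+2}$, and $H_N=1-G_N\Delta_N$ preserves $\mathcal P_j$. On each $\mathcal P_j$ we have $G_N\to G_\infty$ and $H_N\to H_\infty$. The operators $-G_N$ and $H_N$ preserve positivity, so on $\cX_R$ they satisfy
\[\|H_N\|\le1,\qquad\|G_N^j\|\le R^{2j}\|G_N^j1\|_\infty.\]
Moreover, $G_N^j1\to G_\infty^j1=s^j/j!$ as $N\to\infty$. Thus $G_N$ and $H_N$ converge strongly on $\cX_R$, and there is a fixed $j$ with $\|(\kappa_NG_N)^j\|\le\frac12$ for all large $N$. It follows that $(1-\kappa_NG_N)^{-1}$ exists and converges strongly to $(1-\kappa G_\infty)^{-1}$.

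\emph{Step 4: solvability in $\cO$.} Put $v=T\bar v$. Since $\Delta_N(D-1)=(D+1)\Delta_N$ and $D+1$ is injective, problem (A) is equivalent to
\[(1-\kappa_NG_N)\bar v-2T\bar v=G_N(D+1)\varphi_1+H_N\varphi_2.\]
In (B) and (C) we add $g$ or $2G_N(f\cdot y)$ to the right-hand side, and append the condition at the origin. In each case we obtain an equation on $\cX_R\times\C^d$, where $d=0$, $1$ or $22$. Its operator has the form $\mathcal N_N+\mathcal C_N$. Here $\mathcal N_N=(1-\kappa_NG_N)\oplus1$, and the $\mathcal C_N$ are compact and converge in norm. By Step 3, $1+\mathcal N_N^{-1}\mathcal C_N$ converges in norm. The limit is a compact perturbation of the identity, and it is injective by Step 1. Hence $(\mathcal N_N+\mathcal C_N)^{-1}$ exists for large $N$ and converges strongly. Choosing $R$ so that $(D+1)\varphi_1$ and $\varphi_2$ converge in $\cX_R$, we obtain solutions which converge in $\cO$.

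\emph{Step 5: H\"older spaces.} The map $v\mapsto(\Delta_Nv,(D+1)v|_{\partial\B})$ is an isomorphism of the H\"older spaces in the statement \cite[Theorem 6.31]{GT}. So our three problems are Fredholm of index zero. For large $N$ they are solvable for all polynomial data, by Step 4 with $R=2$. Arbitrary data are uniform limits of polynomial data which are bounded in the H\"older norms. As the range is closed, these have solutions which are bounded in $C^{2,1/2}$, and the Arzel\`a-Ascoli theorem gives a solution for the limit. Thus the problems are surjective, and therefore injective.
\end{proof}

\subsection{Solving the projected problem}

Let $\nu_\infty=\sqrt{c/5}$.

\begin{proposition}\label{reduce}
There are numbers $\nu_N\to\nu_\infty$ such that, for large $N$, problem \eqref{proj} has a unique small solution $(v,f,g)$ for all $(a,\nu,X,q,\e)$ near $(0,\nu_N,X^\circ,1,0)$. It depends smoothly on these parameters, and has the following properties.
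\begin{enumerate}
\item We have $g=a\tilde g$ with $\tilde g$ smooth. At $(0,\nu_N,X^\circ,1,0)$, $\tilde g=0$ and $\partial_\nu\tilde g\ne0$.
\item When $a=\e=0$ we have $(v,f,g)=0$ and $\partial_\e f=-\bH$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g_N(\kappa)$ be the multiplier in (B) for $\kappa_N=\kappa$, $\varphi_1=\varphi_2=0$ and $v^0=1$. In the limit, the solution is
\begin{equation}\label{firstmode}
v=e^{\kappa(s+1/2)},\qquad g_\infty(\kappa)=(\kappa-1)e^{\kappa/2}.
\end{equation}
We apply Lemma \ref{linlemma}, with arbitrary convergent sequences $\kappa_N$, to this problem and to its derivative in $\kappa$. We find that $g_N$ is defined on $[\frac12,\frac32]$ for large $N$ and converges there to $g_\infty$ in $C^1$. So $g_N$ has a simple zero which tends to $1$. Define $\nu_N>0$ by requiring this zero to be $5b_0\nu_N^2$.

For $\nu=\nu_N$ we have $\kappa_\xi\to(4|\xi'|^2+|\xi''|^2)/5$. Since $|\xi'|^2$ and $\xi''$ are integers, the limit is $1$ only for $\xi=\pm\xi_j$, and it is $0$ only for $\xi=0$. The linearization of \eqref{proj} in $(v,f,g)$ is an elliptic oblique derivative problem, with as many additional unknowns as additional equations. As in Step 5 above, it is Fredholm of index zero.

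We check injectivity on each Fourier coefficient, using \eqref{linear}. If $\kappa_\xi>8$ and $N$ is large, the positive function $2+3s$ satisfies $(\Delta_N-\kappa_\xi)(2+3s)<0$ in $\B$ and $(D-1)(2+3s)=1$ on $\partial\B$. The coefficient then vanishes by the maximum principle. There remains a fixed finite set of frequencies. For these we apply Lemma \ref{linlemma}, using (C) for $\xi=0$, (B) for $\xi=\pm\xi_j$, and (A) otherwise. The implicit function theorem now gives the solution.

If $a=0$, we may solve \eqref{proj} among functions independent of $\phi$, with $g=0$. By uniqueness, $g=a\tilde g$. Differentiating \eqref{proj} in $a$ gives $\tilde g(0,\nu,X^\circ,1,0)=g_N(5b_0\nu^2)$, and (1) follows.

For $v=0$, the function $u$ is $\frac12(\mathrm{dist}^2-1)$, where $\mathrm{dist}$ is the distance to a local piece of $\e^{-1}\Sigma$. Its Hessian is $\Pi-\e\langle A,Y\rangle+O(\e^2)$. Hence $\cG(0)=0$ and $\cF(0)=-\e\langle\bH,Y\rangle+O(\e^2)$. So $(0,-\e\bH,0)$ solves \eqref{proj} with $a=0$ up to an error $O(\e^2)$, which proves (2).
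\end{proof}

\section{The multiplier of a straight tube}\label{force}

Throughout this section $\e=0$. We denote by $(v_j,f_j,g_j)$ the coefficient of $a^j$ in the Taylor expansion of the solution given by Proposition \ref{reduce}. It is the unique solution of the linearization of \eqref{proj} at $v=0$, with data that are polynomial in the derivatives of $v_1,\dots,v_{j-1}$.

\subsection{Symmetries}

\begin{lemma}\label{symm}
The frequencies of $v_j$ are sums of $j$ of the vectors $\pm\xi_l$. We have $f_1=f_2=f_3=0$ and $g_2=0$, and
\[f_4=\chi(\nu,X,q)\,Je_3\]
for a smooth real function $\chi$. If $\mu=0$, then $f_j=0$ for all $j$.
\end{lemma}

\begin{proof}
The first statement follows by induction, since the linearized operator acts separately on each frequency. The last entry of such a sum has the parity of $j$. So the data of order $j$ have no component of frequency $0$ if $j$ is odd, and none of frequency $\pm\xi_l$ if $j$ is even. This gives $f_1=f_3=0$ and $g_2=0$.

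Next, write $v_1=\sum\hat U(\xi)\varphi_\xi(Y)e^{i\xi\cdot\phi}$, the sum being over $\xi=\pm\xi_l$. Each $\varphi_\xi$ solves a small perturbation of problem (B), with $\varphi_\xi(0)=1$, and is uniquely determined by it. The unitary map $-1$ induces the symmetry $(\phi,Y)\mapsto(-\phi,-Y)$ of $\cF$ and $\cG$. Hence $\varphi_{-\xi}(Y)=\varphi_\xi(-Y)$. If $\mathcal Q$ is the symmetric bilinear form given by the quadratic part of $\cF$ or of $\cG$, then the mean of $\mathcal Q(v_1,v_1)$ over $\T$ is
\[\sum_\xi|\hat U(\xi)|^2\,\mathcal Q\big(\varphi_\xi e^{i\xi\cdot\phi},\varphi_{-\xi}e^{-i\xi\cdot\phi}\big).\]
The symmetry exchanges the two arguments, so each term is even in $Y$. Since $\langle f_2,Y\rangle$ is odd, uniqueness for the linearized problem gives $f_2=0$.

Finally, let $\mathcal K$ be the compact group of unitary and antiunitary maps which preserve $P$ and fix $e_1,e_2,e_3$. By \eqref{local}, its action on $Y$ alone is a symmetry of $\cF$ and $\cG$. It contains $\mathrm U(n)$ and is normalized by $\Gamma$, so averaging over $\mathcal K$ preserves invariant functions. By uniqueness and induction, $v_j$ and $f_j$ are fixed by $\mathcal K$.

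Let $E$ be the complex span of $e_1,\dots,e_5$. By \eqref{omega}, $e_6\perp E$. So the map equal to $1$ on $E$ and to $-1$ on $E^\perp$ belongs to $\mathcal K$, and $f_j\in\fF\cap E$. The vectors of $E$ fixed by $\rho$ form the line $\C e_3$, so $\fF\cap E=\R Je_3$. If $\mu=0$, then $\omega=0$, and $\mathcal K$ contains an antiunitary map which fixes $P$ pointwise. This map reverses $Je_3$, so $f_j=0$.
\end{proof}

\subsection{The quartic coefficient}

The next result is the main step in the proof of Theorem \ref{main}.

\begin{proposition}\label{chi}
As $N\to\infty$,
\[\frac1{\tau'\delta}\,\frac{\partial\chi}{\partial\gamma}(\nu_N,X^\circ,1)\longrightarrow-\frac{9e^2\nu_\infty^5}{c^3}\ne0.\]
\end{proposition}

\begin{proof}
We take $\eta=0$, $q=1$ and $\nu=\nu_N$, and vary $\gamma$. Then $\omega=\gamma B+O(\gamma^2)$, where $B$ now denotes the value at $X^\circ$ of the matrix in \eqref{omega}. On $P^\perp$ we use coordinates $(y,w)$ given by $n_1,\dots,n_6$ and by a smooth unitary frame of the complement of $P+JP$ in $(\C^2)^7$. Note that $n_3=Je_3$. We also use the variables $x=\bar x/\delta$, so that $\partial_{x_j}=(\nu/d_j)\partial_{\phi_j}$ for $j\le3$, while nothing depends on $x_4,x_5,x_6$. The $d_j$ are even in $\gamma$. So, to first order, $\gamma$ enters the equations only through the matrix \eqref{Jmatrix}.

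\emph{Step 1: the equations near $\delta=0$.} By \eqref{vtilde}, the Hessian of $u$ equals $\varrho=1+\delta^2\tilde v_r/r$ on the directions of $\C^n$ orthogonal to $w$. In the variables $x$ and $(y,r)$ it is
\begin{equation}\label{hess}
\begin{pmatrix}\nabla_x^2\tilde v&\delta\,\nabla_x\nabla_{y,r}\tilde v\\ \delta\,\nabla_{y,r}\nabla_x\tilde v&1+\delta^2\nabla_{y,r}^2\tilde v\end{pmatrix}.
\end{equation}
Thus \eqref{expandF} applies, with $Z$ supported on $(\C^2)^7\oplus\C w$. By the chain rule, the derivatives of $\tilde v$ which occur here are rational functions of $\delta^2$, $y$, $r$, the $2$-jet of $v$ and $v_r/r$. The denominators equal $1$ at $v=0$, and at $\delta=0$ one obtains the corresponding derivatives of $v$. Consequently, the Taylor coefficients of $\cF$ and $\cG$ with respect to these derivatives of $v$ are polynomials in $(y,r)$, with coefficients that are smooth in $(\delta,\tau,\gamma)$ up to $\delta=0$.

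Let
\[S=\nabla_x^2v,\qquad\cA=(c+\tau S)^{-1},\qquad\ell=\frac1\tau\log\det\Big(1+\frac\tau cS\Big).\]
At $\delta=0$, the matrix $Z$ vanishes on $(P+JP)^\perp$. On $P+JP$, \eqref{Jmatrix} and \eqref{hess} give
\begin{equation}\label{block}
1+\tau Z=\frac12\begin{pmatrix}c+\tau S&\tau\gamma B(S-1)\\ -\tau\gamma(S-1)B&c+\tau S\end{pmatrix}+O(\gamma^2).
\end{equation}
In particular, for $\delta=\gamma=0$,
\begin{equation}\label{limiteq}
\cF(v)=\frac{v_r}r+\ell,\qquad\cG(v)=Dv-v+\frac12|\nabla_xv|^2.
\end{equation}

We next differentiate in $\gamma$ at $\gamma=0$. The quantities $\cG$, $\varrho$ and $\sigma_1(Z)$ do not involve $J$. So $\partial_\gamma\cG=0$, and by \eqref{expandF}, $\partial_\gamma\cF$ is $\tau'$ times a smooth function. By \eqref{block}, this function vanishes at $\delta=0$. Hence
\begin{equation}\label{source}
\partial_\gamma\cF(v)=\tau'\delta\,\cS(v),
\end{equation}
where $\cS$ is again smooth up to $\delta=0$, and $\cS(0)=0$. To find its value at $\delta=0$, note that $(1+\tau Z)^{-1}$ commutes with $J$. Therefore, at $\delta=0$,
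\[\partial_\delta\cF=\tfrac12\tr_\R\big((1+\tau Z)^{-1}\partial_\delta\nabla^2u\big).\]
By \eqref{block}, the upper right block of $(1+\tau Z)^{-1}$ is $2\tau\gamma\,\cA B(1-S)\cA+O(\gamma^2)$. Since $\tau'=\tau$ at $\delta=0$, we obtain from \eqref{hess}
\begin{equation}\label{limitsource}
\cS(v)=2\sum_{j,l=1}^6\big[\cA B(1-S)\cA\big]_{jl}\,v_{x_jy_l}\qquad\mbox{at }\delta=0.
\end{equation}
We have divided by $\tau$ in these two arguments, and the conclusions extend to $\tau=0$ by continuity.

\emph{Step 2: passing to the limit.} At $\gamma=0$, write $\partial_\gamma(v,f,g)=\tau'\delta\,(\psi,\dot f,\dot g)$. This is possible because $k\ge2$. By \eqref{source},
\[d\cF_v(\psi)+\cS(v)=\dot f\cdot y,\qquad d\cG_v(\psi)=\dot gU,\]
and $\psi$ satisfies the last two conditions of \eqref{proj} with $a=0$. Expand $v$ and $\psi$ in powers of $a$ up to order $4$. Each coefficient has a fixed finite set of frequencies. For each frequency it solves one of the problems (A), (B), (C), with data built from previously determined coefficients. By Step 1, Lemma \ref{linlemma} and induction, all these coefficients converge in $\cO$ as $N\to\infty$.

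From now on, $v,g,\psi,\dot f,\dot g$ denote the limiting Taylor polynomials. All identities below are identities of formal series in $a$, modulo $a^5$. Since $f=0$ at $\gamma=0$ by Lemma \ref{symm}, \eqref{limiteq} gives
\begin{align}
\frac{v_r}r+\ell&=0,&Dv-v+\frac12|\nabla_xv|^2&=gU\quad\mbox{on }\partial\B,\label{eqv}\\
\frac{\psi_r}r+\tr(\cA\nabla_x^2\psi)+\cS(v)&=\dot f\cdot y,&D\psi-\psi+\nabla_xv\cdot\nabla_x\psi&=\dot gU\quad\mbox{on }\partial\B.\label{eqpsi}
\end{align}
We must compute the coefficient of $a^4$ in $\langle\dot f,n_3\rangle$.

If the data of a limit problem (A), (B) or (C) are functions of $s$, with $v^0=0$ in (C), then the problem has a solution which is a function of $s$. It is found by integrating a linear ordinary differential equation, taking $f=0$ in (C). By uniqueness and induction, $v=v(x,s)$. Let $V(x)=v(x,0)$. By \eqref{firstmode}, the choice of $\nu_N$ and Lemma \ref{symm},
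\[V=\sqrt e\,aU+O(a^2),\qquad g=O(a^3).\]
In the rest of the proof, $S$, $\cA$ and $\ell$ are evaluated at $s=0$, and $\nabla=\nabla_x$. Equations \eqref{eqv} become
\begin{equation}\label{boundaryeq}
v_s|_{s=0}=-\ell,\qquad\ell=-V+\tfrac12|\nabla V|^2+O(a^3).
\end{equation}

\emph{Step 3: an equation on the torus.} Let $W(x)$ be the value of $\partial_{y_3}\psi$ at $(y,r)=(0,1)$. At this point $\partial_{y_3}$ is tangent to $\partial\B$, and $\partial_{y_3}v=0$. Differentiating the boundary condition in \eqref{eqpsi} gives $\partial_r\partial_{y_3}\psi=-\nabla V\cdot\nabla W$ there. Differentiating the first equation then gives
\begin{equation}\label{eqW}
\tr(\cA\nabla^2W)-\nabla V\cdot\nabla W+\partial_{y_3}\cS(v)=\langle\dot f,n_3\rangle.
\end{equation}

By \eqref{boundaryeq}, $v_{x_jy_ly_3}=-\delta_{l3}\,\partial_{x_j}\ell$ at this point. Hence only the upper left $3\times3$ blocks of the matrices in \eqref{limitsource} contribute, and we work in $\R^3$. Let $\mathbf e=(0,0,1)$ and $V_3=\partial_{x_3}V$, and write $\{\varphi,\varphi'\}=\varphi_{x_1}\varphi'_{x_2}-\varphi_{x_2}\varphi'_{x_1}$. By \eqref{omega}, $\zeta\cdot B\zeta'=-\det(\zeta,\zeta',\mathbf e)$ for $\zeta,\zeta'\in\R^3$. Since $c+\tau=2$, we have $(1-S)\cA=c^{-1}(1-2\cA S)$. Using $B\mathbf e=0$ and $S\mathbf e=\nabla V_3$, we obtain
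\begin{equation}\label{dS}
\begin{split}
\partial_{y_3}\cS(v)&=-2\,\nabla\ell\cdot\cA B(1-S)\cA\,\mathbf e=-\frac4c\det(\cA\nabla\ell,\cA\nabla V_3,\mathbf e)\\
&=-\frac4c\det\cA\,\det(\nabla\ell,\nabla V_3,c\,\mathbf e+\tau\nabla V_3)=-\frac4{c^3}\,e^{-\tau\ell}\{\ell,V_3\}.
\end{split}
\end{equation}
This is $O(a^2)$, so \eqref{eqW} and periodicity imply $\nabla W=O(a^2)$.

\emph{Step 4: the solvability condition.} The matrix $e^{\tau\ell}\cA$ is a constant multiple of the cofactor matrix of the Hessian of $\frac c2|x|^2+\tau V$, so it is divergence free. Thus $\Div\cA=-\tau\cA\nabla\ell$. By \eqref{boundaryeq}, $\nabla\ell=(S-1)\nabla V+O(a^3)$, and therefore
\[\Div(e^{-2V}\cA)=-e^{-2V}\cA\,(c+\tau S)\nabla V+O(a^3)=-e^{-2V}\nabla V+O(a^3).\]
So the first two terms of \eqref{eqW}, multiplied by $e^{-2V}$, equal $\Div(e^{-2V}\cA\nabla W)$ modulo $a^5$.

Denote the mean over the torus by $[\,\cdot\,]$. Recall that $\dot f=O(a^4)$ by Lemma \ref{symm}. By \eqref{boundaryeq} we also have $-2V-\tau\ell=c\ell-|\nabla V|^2+O(a^3)$. Multiplying \eqref{eqW} by $e^{-2V}$, taking the mean and using \eqref{dS}, we find
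\[\langle\dot f,n_3\rangle=-\frac4{c^3}\Big[e^{c\ell}\big(1-|\nabla V|^2\big)\{\ell,V_3\}\Big].\]
The function $e^{c\ell}\{\ell,V_3\}=c^{-1}\{e^{c\ell},V_3\}$ has mean zero, and $\ell=-V+O(a^2)$. Hence
\begin{equation}\label{quartic}
\langle\dot f,n_3\rangle=-\frac{4e^2a^4}{c^3}\Big[|\nabla U|^2\,\{U,\partial_{x_3}U\}\Big].
\end{equation}

\emph{Step 5: the mean.} We have $\phi=\nu_\infty(2x_1,2x_2,x_3)$. Put $\mathsf s_j=\sin(\xi_j'\cdot\phi')$, $\mathsf c_j=\cos(\xi_j'\cdot\phi')$ and $\mathsf m=\mathsf s_0\mathsf s_1+\mathsf s_1\mathsf s_2-\mathsf s_0\mathsf s_2$. From \eqref{pattern},
\[\{U,\partial_{x_3}U\}=-4\nu_\infty^3\sum_{0\le j<l\le2}\mathsf s_j\mathsf s_l\,\sin\frac{(l-j)\pi}3\,\sin\frac{2(l-j)\pi}3=-3\nu_\infty^3\,\mathsf m.\]
This does not depend on $x_3$. The mean of $|\nabla U|^2$ with respect to $x_3$ is
\[\frac{\nu_\infty^2}2\sum_{j=0}^2(4\mathsf s_j^2+\mathsf c_j^2)-\frac{\nu_\infty^2}2\sum_{0\le j<l\le2}\mathsf c_j\mathsf c_l-\nu_\infty^2\,\mathsf m.\]
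The twelve frequencies $\pm\xi_j'\pm\xi_l'$ with $0\le j<l\le2$ are distinct, and they differ from $0$ and from all $\pm2\xi_j'$. Also $[\mathsf s_j\mathsf s_l\mathsf c_j\mathsf c_l]=0$ and $[\mathsf s_j^2\mathsf s_l^2]=\frac14$. So the two sums above are orthogonal to $\mathsf m$, and $[\mathsf m^2]=\frac34$. The mean in \eqref{quartic} is therefore $\frac94\nu_\infty^5$, and the proposition follows.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{main}}{1.1}}\label{proof}

We now fix a term $(N,k)$ of our sequence, so far along that Proposition \ref{reduce} holds and that $\partial_\gamma\chi(\nu_N,X^\circ,1)\ne0$. No uniformity in $N$ is needed below.

\subsection{Vanishing of the multipliers}

As in the Crandall-Rabinowitz theorem \cite{CR}, Proposition \ref{reduce}(1) allows us to solve $\tilde g=0$ for a smooth function $\nu=\nu(a,X,q,\e)$. With this choice $g=0$. By Proposition \ref{reduce}(2), Lemma \ref{symm} and Taylor's formula,
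\begin{equation}\label{fexp}
f=a^4\chi_0(X,q)\,Je_3-\e\bH+a^5R_1+a\e R_2+\e^2R_3,
\end{equation}
where $\chi_0(X,q)=\chi(\nu(0,X,q,0),X,q)$, and the $R_j$ are smooth functions of $(a,X,q,\e)$ with values in $\fF$.

The functions $(\mu,\eta)$ are smooth coordinates for $X$ near $X^\circ$, and $\mu=\gamma$ when $\eta=0$. Since $\chi$ vanishes for $\mu=0$, we can write $\chi=\mu\tilde\chi$ with $\tilde\chi$ smooth, and $\tilde\chi(\nu_N,X^\circ,1)=\partial_\gamma\chi(\nu_N,X^\circ,1)\neq0$. So, for $(X,q)$ near $(X^\circ,1)$, we have $\chi_0\ne0$ whenever $\mu\ne0$.

Fix $q=1-1/L$, where $L$ is a large integer. Let $(X^*,\lambda^*)$ be the zero given by Lemma \ref{balanced}. Then $\chi_0(X^*,q)\ne0$. For $(X,\lambda)$ near $(X^*,\lambda^*)$ and small $a$, set
\[\e=\frac{a^4\chi_0(X,q)}{b_0\lambda d_3}.\]
By \eqref{Je3} and \eqref{fexp},
\[-f/\e=\bH+b_0\lambda\,h_3X+aR(a,X,\lambda),\]
where $R$ is smooth, including at $a=0$. By Lemma \ref{balanced} and the implicit function theorem, the right-hand side vanishes along a smooth curve $(X(a),\lambda(a))$ through $(X^*,\lambda^*)$. For every small $a>0$ we have thus obtained parameters, with $\e(a)\ne0$, and a function $v=O(a)$ such that
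\begin{equation}\label{solved}
\cF(v)=0,\qquad\cG(v)=0.
\end{equation}

\subsection{The domains}

The number $M=\nu/(\delta\e)$ depends continuously on $a>0$, and $|M|\to\infty$ as $a\to0$. So $M$ is an integer along a sequence of amplitudes tending to $0$. We show that for these amplitudes \eqref{global} defines a global solution.

Suppose that $(\mathsf h,\theta)\in G$ fixes $X=X(a)$. The six vectors $X_j$ are pairwise linearly independent eigenvectors of $\mathsf h$, so $\mathsf h=\pm1$. Since $\eta\ne0$, we get $e^{i\xi_j\cdot\theta}=e^{iq\theta_3}=\pm1$ for all $j$, with the same sign. If the sign is negative, then $e^{i\theta_3}=-1$, because $\xi_2+\xi_4-\xi_3=(0,0,1)$. Then $q=(L-1)/L$ would be a quotient of two odd integers, which is impossible. Hence the stabilizer of $X$ is $\{1\}\times\Lambda'$, where
\[\Lambda'=\{\theta\in\Lambda:\ q\theta_3\in2\pi\Z\}\]
has finite index in $\Lambda$. This subgroup acts trivially on $\C^N$.

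It follows that $\Sigma$ is a compact embedded submanifold, diffeomorphic to $\mathrm{SU}(2)\times\R^3/\Lambda'$. It converges smoothly to $G\cdot X^*$ as $a\to0$. For small $a$, the normal exponential map
\[(\mathsf h,\theta,Y)\longmapsto(\mathsf h,\theta)\cdot(\e^{-1}X+Y)\]
is therefore a diffeomorphism from $\mathrm{SU}(2)\times\R^3/\Lambda'\times\{|Y|<2\}$ onto an open subset of $\C^N$. As $M$ is an integer, $\theta\mapsto M\theta$ is well defined from $\R^3/\Lambda'$ to $\T$. So \eqref{global} and \eqref{ansatz} define a bounded domain
\[\Omega=\Big\{(\mathsf h,\theta)\cdot\big(\e^{-1}X+(1-\delta^2v(M\theta,Y))Y\big):\ (\mathsf h,\theta)\in G,\ |Y|<1\Big\}\]
of class $C^{2,1/2}$, and a function $u\in C^{2,1/2}(\overline\Omega)$ which vanishes on $\partial\Omega$. By \eqref{solved},
\[F(\nabla^2u)=F(\Pi)\quad\mbox{in }\Omega,\qquad|\nabla u|=1\quad\mbox{on }\partial\Omega.\]
Hence a positive multiple of $u$ solves \eqref{serrin}.

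The domain is diffeomorphic to $S^3\times T^3\times\R^{2N-6}$. At each point, $\nabla^2u$ is unitarily conjugate to $\Pi+O(a)$. So $(u_{i\bar j})>0$ on $\overline\Omega$, and $\Omega$ is strictly pseudoconvex. By the theorem of Kinderlehrer and Nirenberg \cite{KN}, if $\partial\Omega$ is $C^1$ and $u\in C^2(\overline\Omega)$ solves an analytic elliptic equation with $u=0$ and $|\nabla u|=1$ on $\partial\Omega$, then $\partial\Omega$ is analytic. Schauder theory then gives $u\in C^\infty(\overline\Omega)$. Finally, as $a\to0$ the inradius of $\Omega$ stays bounded while its diameter tends to infinity. Thus infinitely many of these domains are pairwise non-similar. This proves Theorem \ref{main}.\qed

\section{Concluding remarks}\label{remarks}

The hypothesis $k\ge2$ enters through the factor $\tau'=(k-1)/(N-1)$ in \eqref{source}. For $k=1$ the equation does not involve $J$, the source term disappears, and nothing balances the vector $\bH$. This agrees with Serrin's theorem.

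A torus could not replace the group $\mathrm{SU}(2)\times T^3$ in our argument. The K\"ahler form vanishes on the orbits of an abelian group of unitary maps, and in that case the antiunitary symmetry used in Lemma \ref{symm} forces $\chi=0$.

Our domains are not contractible, so Theorem \ref{main} gives no information about \eqref{serrin} among star-shaped domains. It would also be interesting to know the smallest dimension in which a bounded domain other than a ball carries a solution.

\end{document}
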